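\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\aso}{\dim_{\mathrm A}}
\newcommand{\low}{\dim_{\mathrm L}}
\newcommand{\haus}{\dim_{\mathrm H}}
\newcommand{\boxd}{\dim_{\mathrm B}}
\newcommand{\ubox}{\overline{\dim}_{\mathrm B}\,}
\newcommand{\lbox}{\underline{\dim}_{\mathrm B}\,}
\newcommand{\asospec}{\dim_{\mathrm A}^{\theta}}
\newcommand{\lowspec}{\dim_{\mathrm L}^{\theta}}
\newcommand{\pmax}{p_{\max}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A short proof of the Assouad dimension formula\\ for parabolic Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

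\begin{abstract}
Fraser and Stuart showed that a parabolic Julia set of Hausdorff dimension $h$ has Assouad dimension $\max\{1,h\}$. We give a short proof which uses only classical complex dynamics and the definition of Hausdorff dimension. In particular, no conformal measure is needed. The dual argument gives the lower dimension. We also recover their formulae for the Assouad and lower spectra and for the $h$-conformal measure, without the global measure formula or a quantitative flower theorem, and their theorem on Cremer points.
\end{abstract}

\tableofcontents

\section{Introduction}

A rational map is \emph{parabolic} if its Julia set contains a rationally indifferent periodic point and no critical point. Such a Julia set has equal Hausdorff and box dimensions \cite{DU}, with common value $h$, and it is porous \cite{Ge}. Fraser and Stuart \cite{FS} proved that its Assouad dimension is $\max\{1,h\}$. They also computed the lower dimension and the Assouad and lower spectra, both of the set and of its $h$-conformal measure. Their starting point is the global measure formula of Stratmann and Urba\'nski \cite{SU1}. To pass from the measure to the set, they sort the balls of a packing by their position relative to the preimages of the parabolic points, and count these preimages using \cite{SU2}.

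We give a direct proof. Some iterate carries any given ball, with bounded distortion, into a ball of comparable size to its image centred at a parabolic point. If the image is large, we cover the Julia set using the definition of $h$. If it is small, the Julia set there is close to finitely many line segments, and we cover those. In both cases we obtain a cover which halves the sum of the $s$th powers of the radii, for any fixed $s>\max\{1,h\}$, and repeating this step proves the upper bound. The whole proof of the Assouad dimension formula is in Sections \ref{prelim} and \ref{assouad}. The later sections recover the other results of \cite{FS}.

The theorems are due to Fraser and Stuart, and several of our ingredients are also well known. Enlarging balls by the dynamics is a standard device going back to Sullivan \cite{Su}. For its use in the presence of parabolic points, see \cite{DU,Ge,PU} and, recently, \cite{LN}. Our covering argument is guided by the principle that the Assouad and lower dimensions are the extreme Hausdorff dimensions of microsets \cite{Fu,KOR,FHKY}, although we do not appeal to these results. The local estimates in Section \ref{measprelim} are of the kind found in \cite{ADU,DU,SU1}, and we prove the ones we need. An analogous formula for separated infinite conformal iterated function systems was obtained by Banaji and Fraser \cite{BF}, by counting cylinders of each size.

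We write $A\lesssim B$, or $B\gtrsim A$, if $A\leq CB$ for a constant $C$ depending only on the map and on exponents that have been fixed. We write $A\approx B$ if $A\lesssim B\lesssim A$. Balls are open, and univalent maps take values in $\mathbb C$.

\section{Definitions and background}

\subsection{Dimensions of sets and measures}

For a bounded set $E\subset\mathbb C$, let $N_r(E)$ be the least number of balls of radius $r$ which cover $E$. Up to a constant factor, this is the largest size of an $r$-separated subset of $E$, and it is unchanged when $r$ is multiplied by a constant.

Let $F\subset\mathbb C$ be compact, of diameter $1$. The \emph{Assouad dimension} $\aso F$ is the infimum of those $s$ for which
\[
N_r(F\cap B(x,R))\lesssim (R/r)^s\qquad (x\in F,\ 0<r<R\leq1).
\]
The \emph{lower dimension} $\low F$ is the supremum of those $s$ for which the reverse estimate holds. For $\theta\in(0,1)$, imposing $R=r^\theta$ defines the \emph{Assouad spectrum} $\asospec F$ and the \emph{lower spectrum} $\lowspec F$, see \cite{FY}. For a probability measure $\mu$ with support $F$, the same four quantities are defined with $\mu(B(x,R))/\mu(B(x,r))$ in place of the covering number. The upper and lower box dimensions of $\mu$ are the upper and lower limits of $\log\inf_{x\in F}\mu(B(x,r))/\log r$ as $r\to0$.

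We use the following general inequalities, in which $\mu$ is doubling, see \cite{Fr,FFK}:
\begin{gather*}
\low F\leq\haus F\leq\lbox F\leq\lbox\mu,\qquad \ubox F\leq\ubox\mu,\\
\low F\leq\lowspec F\leq\lbox F\leq\ubox F\leq\asospec F\leq\aso F,\\
\low\mu\leq\lowspec\mu\leq\lowspec F\leq\asospec F\leq\asospec\mu\leq\aso\mu.
\end{gather*}

\subsection{Rational maps and Julia sets}

Let $T$ be a parabolic rational map of degree at least $2$, with Julia set $J$, and let $h=\haus J$. After a M\"obius conjugation, $J$ is a compact subset of $\mathbb C$ of diameter $1$. After passing to an iterate, each point $\omega$ of the finite set $\Omega\subset J$ of parabolic points is fixed, and
\[
T(z)=z+a(z-\omega)^{p+1}+O(|z-\omega|^{p+2}),\qquad a\neq0.
\]
Here $p=p(\omega)\geq1$ is the \emph{petal number}, and $\pmax$ denotes its largest value. The $p$ rays on which $a(z-\omega)^p>0$ are \emph{repelling}, and the $p$ rays on which $a(z-\omega)^p<0$ are \emph{attracting}. We put
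\[
d(z)=\dist(z,\Omega).
\]
When a point of $J$ is under discussion, $\omega$ denotes a nearest point of $\Omega$ and $p=p(\omega)$.

Besides Montel's theorem, we need four classical facts. See \cite{Mi} or \cite{MRU} for the first three and \cite[Section 1.3]{Po} for the last.

\begin{enumerate}[label=(F\arabic*)]
\item\label{exact} The set $J$ is perfect and completely invariant. If an open set $V$ meets $J$, then $T^k(J\cap V)=J$ for some $k$. (This holds for every rational map of degree at least $2$.)
\item\label{flower} \emph{The Leau--Fatou flower theorem.} As $z\to\omega$ in $J\setminus\{\omega\}$, the angle at $\omega$ between $z$ and the nearest repelling ray tends to $0$. An orbit in the Fatou set which converges to $\omega$ does so tangentially to an attracting ray.
\item\label{sullivan} \emph{Sullivan's theorem and the classification of Fatou components.} An orbit in the Fatou set either stays in a compact subset of the Fatou set or converges to a point of $\Omega$.
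\item\label{koebe} \emph{Koebe's theorems.} If $f$ is univalent on $B(x,r)$ and $\lambda=|f'(x)|$, then $f(B(x,r))\supseteq B(f(x),\lambda r/4)$. Moreover, $|f'(z)|\approx\lambda$ and $|f(z)-f(w)|\approx\lambda|z-w|$ for $z,w\in B(x,r/2)$, with absolute constants.
\end{enumerate}

In Section \ref{measure} only, we also use the $h$-conformal measure $m$. This is the unique probability measure on $J$ such that $m(T(E))=\int_E|T'|^h\,dm$ for all Borel sets $E\subseteq J$ on which $T$ is injective. It exists and has no atoms by \cite[Theorem 8.7]{ADU}.

\section{Main results: dimension theory of Julia sets}

We prove the three theorems of \cite{FS}. To state them, put
\[
\alpha=h+(h-1)\pmax,\qquad \Phi(\theta)=h+\min\left\{1,\frac{\theta\,\pmax}{1-\theta}\right\}(1-h).
\]

\begin{thm}\label{set}
Let $J$ be the Julia set of a parabolic rational map and let $\theta\in(0,1)$.
\begin{enumerate}[label=(\roman*)]
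\item $\aso J=\max\{1,h\}$.
\item $\low J=\min\{1,h\}$.
\item $\asospec J=\Phi(\theta)$ if $h\leq1$, and $\asospec J=h$ if $h\geq1$.
\item $\lowspec J=h$ if $h\leq1$, and $\lowspec J=\Phi(\theta)$ if $h\geq1$.
\end{enumerate}
\end{thm}

Parts (i) and (ii) are proved in Section \ref{sets}. Parts (iii) and (iv) are proved in Section \ref{measure}, together with the next result.

\begin{thm}\label{meas}
Let $m$ be the $h$-conformal measure of a parabolic rational map and let $\theta\in(0,1)$.
\begin{enumerate}[label=(\roman*)]
\item $\boxd m=\max\{h,\alpha\}$.
\item $\aso m=\max\{1,\alpha\}$.
\item $\low m=\min\{1,\alpha\}$.
\item $\asospec m=\Phi(\theta)$ if $h\leq1$, and $\asospec m=\alpha$ if $h\geq1$.
\item $\lowspec m=\alpha$ if $h\leq1$, and $\lowspec m=\Phi(\theta)$ if $h\geq1$.
\end{enumerate}
\end{thm}

The last result concerns maps which are not parabolic, and is proved in Section \ref{cremerproof}. A \emph{Cremer point} is an irrationally indifferent periodic point lying in the Julia set.

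\begin{thm}\label{cremer}
The Julia set of a rational map with a Cremer point has Assouad dimension $2$.
\end{thm}

\section{Parabolic Julia sets: proof of Theorem \ref{set} parts (i) and (ii)}\label{sets}

\subsection{Preliminary estimates}\label{prelim}

The first two lemmas enlarge a ball until its size is at least comparable to its distance from $\Omega$.

\begin{lem}\label{univalent}
There is $c>0$ with the following property. If $x\in J$, $R>0$, $n\geq0$ and
\begin{equation}\label{small}
R\,|(T^n)'(x)|<c\,d(T^nx),
\end{equation}
then $T^n$ and $T^{n+1}$ are univalent on $B(x,2R)$, and $T^n(B(x,2R))\subseteq B(T^nx,d(T^nx))$.
\end{lem}

\begin{proof}
Let $P$ be the union of the forward orbits of $\infty$ and of the critical points. These are finitely many orbits in the Fatou set. By \ref{sullivan} and \ref{flower}, $P$ accumulates on $J$ only at $\Omega$, and only along attracting rays, whereas $J$ approaches $\Omega$ along repelling rays. Hence there is $b\in(0,1)$ such that the ball $D_y=B(y,b\,d(y))$ misses $P$ for every $y\in J\setminus\Omega$. Since $J$ contains no critical point or pole, we may decrease $b$ so that $T$ is univalent on each $D_y$.

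Put $c=b/8$ and $y=T^nx$. As $D_y$ misses $P$, there is a univalent branch of $T^{-n}$ on $D_y$ taking $y$ to $x$. By \ref{koebe} and \eqref{small}, its image contains $B(x,2R)$. So $T^n$ maps $B(x,2R)$ univalently into $D_y$.
\end{proof}

\begin{lem}\label{blowup}
For $x\in J$ and $0<R\leq1$ there is $n\geq0$ such that $T^n$ is univalent on $B(x,2R)$ and
\[
d(y)\lesssim\rho\lesssim1,\qquad\text{where } y=T^nx \text{ and } \rho=R\,|(T^n)'(x)|.
\]
\end{lem}

\begin{proof}
If \eqref{small} held for all $n$, the iterates would be uniformly bounded on $B(x,2R)$. By Montel's theorem this contradicts $x\in J$. Take the first $n$ for which \eqref{small} fails, so that $\rho\geq c\,d(y)$. If $n=0$ we are done. Otherwise \eqref{small} holds for $n-1$, so $T^n$ is univalent on $B(x,2R)$ and $\rho\leq c\max_J|T'|$.
\end{proof}

For lower bounds we follow an orbit as it leaves a parabolic point. Fix a small $t_0>0$ and let $U=\{z:d(z)<t_0\}$. We require that the balls $B(\omega,4t_0)$ are disjoint and that $T$ maps $B(\omega,t_0)$ univalently into $B(\omega,2t_0)$. By \ref{flower}, $a(z-\omega)^p$ has argument close to $0$ for $z\in J$ near $\omega$. So, if $t_0$ is small enough, the Taylor expansion gives
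\begin{equation}\label{step}
d(Tz)-d(z)\approx|Tz-z|\approx d(z)^{p+1}\qquad(z\in J\cap U).
\end{equation}
In particular, the orbit of any $z\in (J\cap U)\setminus\Omega$ moves away from $\omega$ until it leaves $U$.

\begin{lem}\label{chain}
Let $y\in J$ and $\rho>0$ satisfy $d(y)+\rho\leq t_0$, and put $\sigma=(d(y)+\rho)^{p+1}$. Then the set $\{|z-y|:z\in J,\ d(z)\geq d(y)\}$ meets every subinterval of $[0,\rho]$ of length $C\sigma$, where $C$ is a constant. Consequently,
\[
N_r(J\cap B(y,\rho))\gtrsim\rho/r\qquad(\sigma\leq r\leq\rho).
\]
\end{lem}

\begin{proof}
If $y\neq\omega$, then by \eqref{step} the orbit of $y$ travels out of $B(y,\rho)\subseteq U$ in steps of length $\lesssim\sigma$, with $d$ increasing. If $y=\omega$, use the orbit of a point $z\in J$ with $0<d(z)<\sigma$ instead.
\end{proof}

\subsection{Assouad dimension of $J$: proof of Theorem \ref{set} part (i)}\label{assouad}

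We always have $\aso J\geq h$. Lemma \ref{chain} with $y=\omega$ and $r=\rho^{p+1}\to0$ gives $\aso J\geq1$. For the upper bound, fix $s>\max\{1,h\}$.

\medskip
\noindent\emph{Claim.} There is $\delta>0$ such that, for all $x\in J$ and $0<R\leq1$, the set $J\cap B(x,R)$ is covered by finitely many balls centred in $J$ whose radii satisfy
\[
R_i\geq\delta R\qquad\text{and}\qquad\sum_iR_i^s\leq R^s/2.
\]

By Lemma \ref{blowup} and \ref{koebe}, some iterate maps $J\cap B(x,R)$ into a set $J\cap B(\omega,t)$ with $t\lesssim1$, multiplying distances by $\approx t/R$. A cover of $J\cap B(\omega,t)$ by balls of radii $r_i$ therefore pulls back to a cover of $J\cap B(x,R)$ by balls centred in $J$ of radii $R_i\approx Rr_i/t$. So it suffices, given $\eta>0$, to find a finite cover of $J\cap B(\omega,t)$ with $\sum(r_i/t)^s\leq\eta$ and with $r_i/t$ bounded below independently of $t$.

\medskip
\noindent\emph{Case 1: $t$ is small.} Let $\epsilon>0$. By \ref{flower} there is $t_1>0$ such that, for $t\leq t_1$, the set $J\cap B(\omega,t)$ lies within $\epsilon t$ of $p$ segments of length $t$. It is then covered by $\lesssim1/\epsilon$ balls of radius $2\epsilon t$, for which $\sum(r_i/t)^s\lesssim\epsilon^{s-1}$. Since $s>1$, we can fix $\epsilon$, and hence $t_1$, so that this sum is at most $\eta$.

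\medskip
\noindent\emph{Case 2: $t_1<t\lesssim1$.} Since $s>h$ and $J$ is compact, all of $J$ has a finite cover by balls with $\sum r_i^s\leq\eta t_1^s$. This one cover serves for every such $t$. The claim is proved.

\medskip
Now let $0<r<R\leq1$. Start with $B(x,R)$, and repeatedly replace any ball of radius greater than $r$ by the cover from the claim. Each replacement shrinks radii by a factor of at least $2^{1/s}$, so the process stops. It ends with a cover of $J\cap B(x,R)$ by balls with radii in $[\delta r,r]$, whose $s$th powers sum to at most $R^s$. Hence
\[
N_r(J\cap B(x,R))\leq\delta^{-s}(R/r)^s,
\]
and so $\aso J\leq s$. \qed

\subsection{Lower dimension of $J$: proof of Theorem \ref{set} part (ii)}

We always have $\low J\leq h$, and the covers in Case 1 above give $\low J\leq1$. For the lower bound, fix $0<s<\min\{1,h\}$.

\medskip
\noindent\emph{Claim.} There is $\delta\in(0,1)$ such that, for all $x\in J$ and $0<R\leq1$, the ball $B(x,R)$ contains finitely many disjoint balls centred in $J$ whose radii satisfy $\delta R\leq R_i\leq R/2$ and $\sum R_i^s\geq R^s$.

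\medskip
Take $n,y,\rho$ from Lemma \ref{blowup}. By \ref{koebe}, an $\epsilon\rho$-separated subset of $J\cap B(y,\rho/8)$ pulls back to points of $J\cap B(x,R/2)$ at mutual distances $\gtrsim\epsilon R$. So it suffices, given $A>0$, to find such a subset with at least $A\epsilon^{-s}$ points, for some $\epsilon\leq1$ which is bounded below independently of $y$ and $\rho$.

Since $d(y)\lesssim\rho$, Lemma \ref{chain} provides $\gtrsim1/\epsilon$ such points whenever $\rho\leq\rho_1(\epsilon)$. As $s<1$, this is enough once $\epsilon$ is fixed small enough. For $\rho_1<\rho\lesssim1$, cover $J$ by finitely many balls $V_j$ of radius $\rho_1/16$ centred in $J$. Then $B(y,\rho/8)$ contains some $V_j$. By \ref{exact}, $\lbox(J\cap V_j)\geq\haus(J\cap V_j)=h>s$. So for one small $r_1\leq\rho_1$, independent of $j$ and $\rho$, each $J\cap V_j$ has an $r_1$-separated subset with at least $A(\rho/r_1)^s$ points. Taking $\epsilon=r_1/\rho$ proves the claim.

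Now let $r<\delta R$. Start with $B(x,R)$, and repeatedly replace any ball of radius greater than $r/\delta$ by the balls from the claim. We end with disjoint balls in $B(x,R)$, centred in $J$ and with radii in $[r,r/\delta]$, whose $s$th powers sum to at least $R^s$. Hence $N_r(J\cap B(x,R))\gtrsim\delta^s(R/r)^s$. This is trivially true for $r\geq\delta R$ as well, and so $\low J\geq s$. \qed

\section{Conformal measure and spectra: proof of Theorem \ref{meas} and Theorem \ref{set} parts (iii) and (iv)}\label{measure}

\subsection{Preliminary estimates}\label{measprelim}

By \ref{exact} and conformality, $m$ has support $J$. Thus $\inf_{x\in J}m(B(x,r))>0$ for each $r>0$. If $x\in J$, $T^n$ is univalent on $B(x,2R)$ and $\lambda=|(T^n)'(x)|$, then \ref{koebe} gives
\begin{equation}\label{transfer}
m(B(T^nx,\lambda r/4))\lesssim\lambda^h\,m(B(x,r))\lesssim m(B(T^nx,C\lambda r))\qquad(r\leq R),
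\end{equation}
where $C$ is an absolute constant.

Both $T'(z)$ and $\big((Tz-\omega)/(z-\omega)\big)^{p+1}$ have the expansion $1+(p+1)a(z-\omega)^p+O(|z-\omega|^{p+1})$. So, by \eqref{step},
\[
|T'(z)|=\left(\frac{d(Tz)}{d(z)}\right)^{p+1}e^{O(d(Tz)-d(z))}\qquad(z\in(J\cap U)\setminus\Omega).
\]
Along an orbit both factors telescope, giving
\begin{equation}\label{derivative}
|(T^n)'(z)|\approx\left(\frac{d(T^nz)}{d(z)}\right)^{p+1}\qquad\text{if } z\in J\setminus\Omega \text{ and } z,\dots,T^{n-1}z\in U.
\end{equation}

We record two consequences. First, for $z\in J\setminus\Omega$ let $n(z)\geq0$ be the first time at which the orbit of $z$ is outside $U$. By \eqref{derivative} and Lemma \ref{univalent}, there is a constant $\kappa>0$ such that
\begin{equation}\label{exit}
|(T^{n(z)})'(z)|\approx d(z)^{-p-1},\qquad T^{n(z)}\text{ is univalent on }B(z,2\kappa d(z)^{p+1}).
\end{equation}
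With \eqref{transfer}, this shows that
\begin{equation}\label{bead}
m(B(z,r))\gtrsim r^h\qquad\text{whenever } r\approx d(z)^{p+1}.
\end{equation}
Second,
\begin{equation}\label{nocontraction}
|(T^n)'(x)|\gtrsim1\qquad(x\in J,\ n\geq0).
\end{equation}
Indeed, if \eqref{small} holds, then $T^n(B(x,2R))$ misses $\Omega$. Hence so does $B(x,2R)$, and $R\leq1$. It follows that $|(T^n)'(x)|\geq c\,d(T^nx)$ for all $n$. Apply this at the last time before $n$ at which the orbit is outside $U$, if there is one. The next step has derivative $\gtrsim1$. So does the remaining stretch in $U$, by \eqref{derivative} or because $T'=1$ on $\Omega$.

\begin{lem}\label{local}
Let $y\in J$, $t=d(y)$ and $\rho>0$. If $t^{p+1}\lesssim\rho\lesssim1$, then
\[
m(B(y,\rho))\approx\rho\,(t+\rho)^{(p+1)(h-1)}.
\]
In particular, $m(B(y,\rho))\approx\rho^{h+(h-1)p}$ if $t\lesssim\rho\lesssim1$.
\end{lem}

\begin{proof}
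We may assume that $t+\rho$ is small, since otherwise both sides are $\approx1$. Put $\sigma=(t+\rho)^{p+1}\lesssim\rho$. We must show that $m(B(y,\rho))\approx\rho\sigma^{h-1}$.

\emph{Lower bound.} If $\rho$ is at most a constant multiple of $\sigma$, then $\rho\approx\sigma\approx t^{p+1}$ and \eqref{bead} applies. Otherwise, Lemma \ref{chain} gives $\gtrsim\rho/\sigma$ points $z\in J$ which are $\sigma$-separated and satisfy $\rho/4\leq|z-y|\leq\rho/2$ and $d(z)\geq t$. These points have $d(z)\approx t+\rho$. The balls $B(z,\sigma/2)$ are disjoint, lie in $B(y,\rho)$, and have measure $\gtrsim\sigma^h$ by \eqref{bead}.

\emph{Upper bound.} Let $E=\{z\in J:u\leq|z-\omega|<v\}$, where $v/2\leq u<v\leq t_0$. By \eqref{step}, an orbit visits $E$ at most $M\lesssim1+(v-u)v^{-p-1}$ times before leaving $U$. Since $T$ is injective on $B(\omega,t_0)$, the map $z\mapsto T^{n(z)}z$ is at most $M$-to-one on $E$. Splitting $E$ according to the value of $n(z)$, and using conformality and \eqref{exit}, we obtain
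\[
m(E)\lesssim Mv^{(p+1)h}\lesssim\big(v^{p+1}+v-u\big)\,v^{(p+1)(h-1)}.
\]
If $\rho\leq t/3$, take $u=t-\rho$ and $v=t+\rho$. If $\rho>t/3$, then $B(y,\rho)\subseteq B(\omega,4\rho)$, and we sum the bound $m(E)\lesssim v^{h+(h-1)p}$ over dyadic annuli. Here we use $m(\{\omega\})=0$. This also shows, by the lower bound at $y=\omega$, that $h+(h-1)p>0$, so the sum is $\lesssim\rho^{h+(h-1)p}$.
\end{proof}

Now let $x\in J$ and $0<R\leq1$, and take $n,y,\rho$ from Lemma \ref{blowup}. By \eqref{transfer} and Lemma \ref{local},
\[
m(B(x,R/2))\approx m(B(x,R))\approx R^h\rho^{(h-1)p}.
\]
Thus $m$ is doubling, and all three terms in \eqref{transfer} are comparable to $m(B(T^nx,\lambda r))$. Moreover, $R\lesssim\rho\lesssim1$ by \eqref{nocontraction}, and therefore
\begin{equation}\label{onescale}
R^{\max\{h,\alpha\}}\lesssim m(B(x,R))\lesssim R^{\min\{h,\alpha\}}.
\end{equation}

\subsection{Assouad and lower dimensions of $m$}

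Put $\beta_-=\min\{1,\alpha\}$ and $\beta_+=\max\{1,\alpha\}$. The interval $[\beta_-,\beta_+]$ contains $h$ and all the numbers $h+(h-1)p(\omega)$. We show that
\begin{equation}\label{twoscale}
\left(\frac Rr\right)^{\beta_-}\lesssim\frac{m(B(x,R))}{m(B(x,r))}\lesssim\left(\frac Rr\right)^{\beta_+}\qquad(x\in J,\ 0<r<R\lesssim1).
\end{equation}
By doubling, Lemma \ref{blowup} and \eqref{transfer}, we may assume that $t=d(x)\lesssim R$. Put $\sigma=\kappa t^{p+1}$, decreasing the constant $\kappa$ so that $\sigma\leq R$. If $r\geq\sigma$, then Lemma \ref{local} shows that the ratio in \eqref{twoscale} is comparable to
\[
\frac Rr\left(\frac{t+R}{t+r}\right)^{(p+1)(h-1)},
\]
which lies between $R/r$ and $(R/r)^{h+(h-1)p}$. If $r<\sigma$, this deals with the scales from $\sigma$ to $R$. For the remaining scales, \eqref{exit} and \eqref{transfer} give
\[
\frac{m(B(x,\sigma))}{m(B(x,r))}\approx\frac1{m(B(T^{n(x)}x,r/\sigma))},
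\]
which by \eqref{onescale} lies between $(\sigma/r)^h$ and $(\sigma/r)^\alpha$, up to constants. Multiplying the two estimates proves \eqref{twoscale}. Hence
\begin{equation}\label{dimbounds}
\min\{1,\alpha\}\leq\low m\leq\aso m\leq\max\{1,\alpha\}.
\end{equation}
The opposite inequalities for $\low m$ and $\aso m$ will come from the spectra.

\subsection{Assouad and lower spectra}

Let $R=r^\theta$, and fix $\omega$ with $p=p(\omega)=\pmax$. For $\theta\geq1/(1+p)$ we have $\Phi(\theta)=1$. For $\theta<1/(1+p)$ we have
\begin{equation}\label{phi}
(R/r)^{\Phi(\theta)}=R^\alpha/r^h=R^{-p}\,(R^{p+1}/r)^h.
\end{equation}
Using \eqref{dimbounds} in the first range and \eqref{onescale} in the second, we obtain
\begin{equation}\label{specm}
\asospec m\leq\Phi(\theta)\ \text{ if } h\leq1,\qquad\lowspec m\geq\Phi(\theta)\ \text{ if } h\geq1.
\end{equation}

For the opposite bounds, let $y\in J\setminus\{\omega\}$ tend to $\omega$. Take $R=d(y)/2$, $r=R^{1/\theta}$ and $\sigma=\max\{r,R^{p+1}\}$. Every $z\in J\cap B(y,R)$ has $d(z)\approx R$, so Lemma \ref{local} gives $m(B(z,\sigma))\approx(\sigma/R)\,m(B(y,R))$. Since $m$ is doubling, it follows that
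\[
N_\sigma(J\cap B(y,R))\approx R/\sigma.
\]
If $\theta\geq1/(1+p)$, then $\sigma=r$ and this count is $(R/r)^{\Phi(\theta)}$. Otherwise $\sigma=R^{p+1}$, the count is $R^{-p}$, and we pass from scale $\sigma$ to scale $r$ using Theorem \ref{set} (i) and (ii). Fix $\epsilon>0$. If $h\geq1$, then $\aso J=h$, so
\[
N_r(J\cap B(y,R))\lesssim R^{-p}(\sigma/r)^{h+\epsilon}.
\]
If $h\leq1$, then $\low J=h$. Applying this in $\approx R^{-p}$ balls of radius $\sigma/4$ with $\sigma$-separated centres gives
\[
N_r(J\cap B(y,2R))\gtrsim R^{-p}(\sigma/r)^{h-\epsilon}.
\]
By \eqref{phi}, we conclude that for all $\theta$
\begin{equation}\label{specj}
\asospec J\geq\Phi(\theta)\ \text{ if } h\leq1,\qquad\lowspec J\leq\Phi(\theta)\ \text{ if } h\geq1.
\end{equation}
Finally, Lemma \ref{local} gives $m(B(\omega,r))\approx r^\alpha$, and so
\begin{equation}\label{atomega}
\lowspec m\leq\alpha\leq\asospec m,\qquad\lbox m\geq\alpha.
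\end{equation}
It remains to combine these bounds with the general inequalities of Section 2.1.

\subsubsection{When $h\leq1$}

By \eqref{specm} and \eqref{specj}, $\asospec J=\asospec m=\Phi(\theta)$. Taking $\theta$ close to $1$ in this and using \eqref{dimbounds} gives $\aso m=1$. By \eqref{dimbounds} and \eqref{atomega}, $\low m=\lowspec m=\alpha$. By \eqref{onescale}, $\ubox m\leq h$, so $\boxd m=\boxd J=h$. Since also $\low J=h$, we get $\lowspec J=h$.

\subsubsection{When $h\geq1$}

By \eqref{specm} and \eqref{specj}, $\lowspec J=\lowspec m=\Phi(\theta)$. Taking $\theta$ close to $1$ in this and using \eqref{dimbounds} gives $\low m=1$. By \eqref{dimbounds} and \eqref{atomega}, $\aso m=\asospec m=\alpha$. By \eqref{onescale} and \eqref{atomega}, $\boxd m=\alpha$. Since $\aso J=h$, we get $\asospec J=h$. This completes the proofs of Theorems \ref{set} and \ref{meas}. \qed

\section{Cremer points: proof of Theorem \ref{cremer}}\label{cremerproof}

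We follow the rotation argument of \cite{FS}. It is remarked there that the appeal to P\'erez-Marco's theorem can be avoided, and we do so by using an escaping orbit, as in Lemma \ref{chain}.

We may assume that the Cremer point is $0$ and that $T(z)=\gamma z+O(|z|^2)$, where $|\gamma|=1$ and $\gamma$ is not a root of unity. Fix $\epsilon\in(0,1/3)$, and choose $M\geq1$ so that $1,\gamma,\dots,\gamma^M$ are $\epsilon$-dense in the unit circle. For all small $R$,
\[
|T^kz-\gamma^kz|\leq\epsilon R\qquad(|z|\leq R,\ 0\leq k\leq M).
\]
By \ref{exact}, the orbit of some point of $J\cap B(0,\epsilon R)$ leaves $B(0,R)$. Until it does, its modulus changes by at most $\epsilon R$ at each step. So for any $w\in B(0,R)$ there is $z\in J\cap B(0,R)$ with $\big||z|-|w|\big|\leq\epsilon R$, and then $|T^kz-w|\leq3\epsilon R$ for some $k\leq M$. Thus every point of $B(0,R)$ is within $3\epsilon R$ of $J$, and
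\[
N_{\epsilon R}(J\cap B(0,2R))\gtrsim\epsilon^{-2}.
\]
Since $\epsilon$ is arbitrary, $\aso J=2$. \qed

\end{document}
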